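\documentclass[11pt,letterpaper]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\roman*),topsep=2pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\proof[Proof of claim]}{\endproof}

\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\pal}{\mathsf{pal}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\cover}{\mathsf{cover}}

\title{The Erd\H{o}s--P\'osa property for finite sets of colorful graphs}
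\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In a \emph{colorful graph} every vertex carries a finite set of colors, and in a \emph{colorful minor} every branch set has to supply the colors of the vertex it represents. Protopapas, Thilikos, and Wiederrecht determined which single colorful graphs have the Erd\H{o}s--P\'osa property. They asked for a characterization of the finite \textsl{sets} that have it, a question that was open even for two graphs and one color.

We solve this problem for any number of colors. Split some of the components of a member of the set into groups, and order the colors of each group. The set has the Erd\H{o}s--P\'osa property if and only if, however this is done, some member can be assembled from minors of the ungrouped components and from non-crossing planar pieces, each using at most two colors of one group. In particular, the property is decidable. With four colors, but not with three, a set can have the property although none of its members does.
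\end{abstract}

\section{Introduction}\label{sec_intro}

Erd\H{o}s and P\'osa \cite{EP} proved that a graph without many disjoint cycles can be turned into a forest by deleting few vertices. Robertson and Seymour \cite{GM5} showed that the same duality holds for the models of a graph $H$ exactly when $H$ is planar. A natural next step is to require the models to meet prescribed sets of vertices. This was done, for example, for cycles by Kakimura, Kawarabayashi, and Marx \cite{KKM} and for $2$-connected labeled minors by Bruhn, Joos, and Schaudt \cite{BJS}. The colorful minors of Protopapas, Thilikos, and Wiederrecht \cite{PTW1} provide a common language for such requirements.

In this paper we determine which finite sets of colorful graphs admit the duality. We begin with the notions needed to state the result.

\paragraph{Colorful minors.}
A \emph{colorful graph} is a graph $G$ in which every vertex carries a finite, possibly empty, set of colors. Its \emph{palette} $\pal(G)$ is the set of all colors that occur. A \emph{model} of a colorful graph $H$ in $G$ is a family of pairwise disjoint \emph{branch sets} $B_v\subseteq V(G)$, $v\in V(H)$, each inducing a non-empty connected subgraph, such that
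\begin{enumerate}
\item for every $uv\in E(H)$, some edge of $G$ joins $B_u$ to $B_v$, and
\item every color of $v$ is carried by some vertex of $B_v$.
\end{enumerate}
If such a model exists, then $H$ is a \emph{colorful minor} of $G$ and we write $H\leq G$.

\paragraph{The Erd\H{o}s--P\'osa property.}
Let $\Zcal$ be a finite set of non-empty colorful graphs. We write $\pack_\Zcal(G)$ for the maximum number of pairwise vertex-disjoint models of members of $\Zcal$ in $G$, and $\cover_\Zcal(G)$ for the minimum number of vertices that meet all such models. The set $\Zcal$ has the \emph{Erd\H{o}s--P\'osa property} if there is a function $f$ with $\cover_\Zcal(G)\leq f(\pack_\Zcal(G))$ for every colorful graph $G$.

The closest earlier result is due to Protopapas, Thilikos, and Wiederrecht \cite{PTW1,PTW2}, who settled the case $|\Zcal|=1$. For uncolored graphs, passing to sets changes little: a non-empty set has the property when one of its members is planar, and only then. With colors the situation is different. The same authors exhibit two pairs of one-colored graphs that differ in a single edge, of which one pair has the property and the other does not. They pose the following problem.

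\begin{problem}[{\cite[Problem 6.2]{PTW2}}]\label{problem}
Characterize the finite sets of colorful graphs that have the Erd\H{o}s--P\'osa property.
\end{problem}

They point out that the first case to settle is that of sets with a disconnected member, and that it is open already for two graphs with one color.

\paragraph{Ribbons and arrangements.}
For a colorful graph $R$, let $R^+$ be the graph obtained by adding, for each $c\in\pal(R)$, a vertex $x_c$ adjacent to all vertices that carry $c$, and making the vertices $x_c$ pairwise adjacent. We call $R$ a \emph{ribbon} if it is connected, has at most two colors, and $R^+$ is planar. One may picture a ribbon as a graph drawn in a strip, with each color reaching one of the two ends. Given a linear order on colors, two colorful graphs \emph{cross} if their palettes are $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$.

An \emph{arrangement} of a colorful graph $Z$ consists of pairwise disjoint non-empty sets of components of $Z$, called \emph{groups}, together with a linear order $<_S$ on $\pal(S)$ for each group $S$. Here $\pal(S)$ is the union of the palettes of the members of $S$. The components of $Z$ that belong to no group are \emph{free}.

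A colorful graph $Z'$ \emph{fits} the arrangement if each component $K$ of $Z'$ can be assigned to a free component or to a group so that
\begin{enumerate}
\item if $K$ is assigned to a free component $H$, then $K\leq H$,
\item if $K$ is assigned to a group $S$, then $K$ is a ribbon and $\pal(K)\subseteq\pal(S)$, and
\item no two components assigned to the same group $S$ cross with respect to $<_S$.
\end{enumerate}
Several components may be assigned to the same place. Our answer to Problem~\ref{problem} is the following.

\begin{theorem}\label{thm_main}
A finite set $\Zcal$ of non-empty colorful graphs has the Erd\H{o}s--P\'osa property if and only if, for every $Z\in\Zcal$ and every arrangement of $Z$, some member of $\Zcal$ fits the arrangement.
\end{theorem}

The condition consists of finitely many minor and planarity tests, so the property is decidable. With at most three colors nothing can cross, and the condition becomes simpler. This covers the one-colored case singled out in \cite{PTW2}.

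\begin{corollary}\label{cor_three}
Suppose that the members of $\Zcal$ use at most three colors in total. Then $\Zcal$ has the Erd\H{o}s--P\'osa property if and only if the following holds for every $Z\in\Zcal$ and every set $\Scal$ of components of $Z$. Some member of $\Zcal$ has only components that are colorful minors of components of $Z$ outside $\Scal$, or ribbons whose palette is contained in the palette of a member of $\Scal$.
\end{corollary}

For instance, let $C$ be a $4$-cycle and $P$ a $4$-vertex path, both with all vertices red, and let $\sqcup$ denote disjoint union. The pair $\{C,\,P\sqcup K_5\}$ does not have the property, as the choice $\Scal=\{K_5\}$ shows. It acquires the property once one vertex of $K_5$ is colored red.

From four colors on, the members of a set can help one another. Let $e_{ab}$ be an edge whose ends have the colors $a$ and $b$.

\begin{corollary}\label{cor_four}
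The set $\{e_{13}\sqcup e_{24},\ e_{12}\sqcup e_{34}\}$ has the Erd\H{o}s--P\'osa property, but neither of its members has it on its own. In contrast, every non-empty set that uses at most three colors and has the property contains a member that has it.
\end{corollary}

\paragraph{Brief outline.}
In Section~\ref{sec_packing} we show that a graph in which $Z$ is hard to cover realizes some arrangement of $Z$. That is, it contains many copies of each free component and, for each group, a large grid with the colors of the group along one side. Any graph that fits the arrangement can be packed there. Such \emph{segregated grids} were introduced in \cite{PTW1}. We obtain them from the rooted grid theorem of Marx, Seymour, and Wollan \cite{MSW}.

For the converse one would like a graph in which $Z$ is hard to cover and only fitting graphs can be packed. Section~\ref{sec_obstructions} gives two constructions, neither of which achieves this alone. The first superimposes many drawings in a surface, following Robertson and Seymour \cite{GM5}. It controls planarity, but its handles would let pairs of colors cross. The second attaches non-planar pieces along the boundary of a disk, in the manner of a vortex. It respects the order of the colors, but it allows non-planar graphs to be packed.

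The main observation is that these non-planar graphs have \textsl{at most one color}, and so they cross nothing. In Section~\ref{sec_proof} we therefore apply the two constructions in succession, to two possibly different members of $\Zcal$. The disk produces a member that fits up to planarity, and the surface then replaces it by a member that fits.

\paragraph{Future work.}
We make no attempt to optimize the function $f$, and it would be interesting to determine its order of growth for each set. A second question is which sets have the property when the host graph is restricted to a given minor-closed class.

\section{Preliminaries}\label{sec_prelim}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. Subgraphs of colorful graphs inherit their colors. The relation $\leq$ is transitive. Isomorphic components of a graph are treated as distinct objects. We write $kH$ for the disjoint union of $k$ copies of $H$, and $\cover_H$ for $\cover_{\{H\}}$.

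\paragraph{Parts of a model.}
Consider a model of $Z$ in $G$. For each component $K$ of $Z$, the branch sets of the vertices of $K$ together induce a connected subgraph $X$ of $G$ with $K\leq X$. We call $X$ the \emph{part} of the model corresponding to $K$. The parts of a model are pairwise disjoint.

\begin{observation}\label{obs_ribbon}
Every connected colorful minor $K$ of a ribbon $R$ is a ribbon with $\pal(K)\subseteq\pal(R)$.
\end{observation}
\begin{proof}
Adding the branch sets $\{x_c\}$, $c\in\pal(K)$, to a model of $K$ in $R$ gives a model of $K^+$ in $R^+$.
\end{proof}

We say that $G$ has \emph{$t$ half-integral models} of $Z$ if it has $t$ models of $Z$ such that no vertex is used by more than two of them. In that case $\cover_Z(G)\geq t/2$, which gives the following.

\begin{observation}\label{obs_half}
Let $\Zcal$ have the Erd\H{o}s--P\'osa property and let $Z\in\Zcal$. If $G_t$ has $t$ half-integral models of $Z$ for every $t\geq1$, then $\pack_\Zcal(G_t)$ is unbounded.
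\end{observation}

\paragraph{Separations and tangles.}
A pair $(A,B)$ of vertex sets is a \emph{separation} of $G$ if $G[A]\cup G[B]=G$, and its \emph{order} is $|A\cap B|$. The orders of $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ add up to the same total as those of $(A,B)$ and $(A',B')$.

A \emph{tangle} of order $\theta$ \cite{GM10} is a set $\Tcal$ of separations of order less than $\theta$ with two properties. First, it contains one of $(A,B)$ and $(B,A)$ for each such separation. Second, no three of its members $(A_i,B_i)$, not necessarily distinct, satisfy $G[A_1]\cup G[A_2]\cup G[A_3]=G$. A vertex set $Y$ is \emph{$\Tcal$-independent} if no $(A,B)\in\Tcal$ of order less than $|Y|$ has $Y\subseteq A$.

\paragraph{Two known results.}
The first is a special case of the main theorem of \cite{MSW}.

\begin{proposition}[Marx, Seymour, and Wollan \cite{MSW}]\label{prop_msw}
For every $g\geq1$ there is an integer $\theta$ with the following property. If $\Tcal$ is a tangle of order at least $\theta$ in a graph $G$ and $Y$ is a $\Tcal$-independent set of $g$ vertices, then $G$ has a model of the $(g\times g)$-grid in which every branch set of the first column contains a vertex of $Y$.
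\end{proposition}

\begin{proposition}[Battle, Harary, Kodama, and Youngs \cite{BHKY}]\label{prop_genus}
The orientable genus of a graph is the sum of the orientable genera of its blocks.
\end{proposition}

\section{Realizing an arrangement}\label{sec_packing}

The goal of this section is Lemma~\ref{lem_realization}, which finds an arrangement of $Z$ inside every graph in which the components of $Z$ are hard to cover.

\paragraph{Segregated grids.}
Let $P=\{c_1<\dots<c_p\}$ be an ordered set of colors and let $r\geq1$. For $p\geq1$, let $\Gamma_r(P,<)$ be the $(pr\times pr)$-grid in which, for each $a\in[p]$, the vertices of the first column in the rows $(a-1)r+1,\dots,ar$ carry the color $c_a$. No other vertex is colored. For $p=0$, let $\Gamma_r(P,<)$ be the uncolored $(r\times r)$-grid. Contracting rows and deleting columns shows that $\Gamma_r(P,<)\leq\Gamma_{r+1}(P,<)$.

For an arrangement $\alpha$, let $W_r(\alpha)$ be the disjoint union of $r$ copies of each free component and one grid $\Gamma_r(\pal(S),<_S)$ for each group $S$.

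\subsection{Packing ribbons}

\begin{lemma}\label{lem_draw}
Let $R_1,\dots,R_m$ be ribbons whose palettes are contained in an ordered set $(P,<)$ and no two of which cross. Then $R_1\sqcup\dots\sqcup R_m\leq\Gamma_r(P,<)$ for all sufficiently large $r$.
\end{lemma}
\begin{proof}
Let $P=\{c_1<\dots<c_p\}$. Take a unit square $Q$ and divide its left side, from top to bottom, into intervals $I_1,\dots,I_p$ of equal length.

We first choose pairwise disjoint closed disks $\Delta_1,\dots,\Delta_m$ in $Q$ such that $\Delta_j$ meets the boundary of $Q$ in exactly one arc inside $I_a$ for each $c_a\in\pal(R_j)$, and nowhere else. To do so, view $Q$ as a round disk and pick a point $z_a$ inside each $I_a$. For each palette $\{c_a,c_b\}$ of size two that occurs, draw the chord $z_az_b$. Since no two ribbons cross, these chords meet only at their ends. Replace each chord by as many thin parallel strips as there are ribbons with that palette, and pull the strips apart near the points $z_a$. The remaining ribbons receive small disks in the unused space.

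Now embed $R_j^+$ in the sphere and remove a small open disk. If $R_j$ has two colors $c,c'$, this disk surrounds the edge $x_cx_{c'}$ and its ends. If it has one color $c$, the disk surrounds $x_c$. If it has none, the disk lies in a face. The edges that led to $x_c$ now end at consecutive points on the boundary of the remaining disk. Turn these points into leaves of color $c$ and erase all other colors. Map the drawing into $\Delta_j$ so that the leaves of color $c_a$ lie on $I_a$.

Altogether we obtain a colorful graph drawn in $Q$ that has $R_1\sqcup\dots\sqcup R_m$ as a colorful minor. It touches the boundary of $Q$ only in its colored leaves, and each of these lies inside the interval of its color. These properties are preserved when we expand every vertex of degree more than three into a subcubic tree. We may then redraw all edges using horizontal and vertical segments with rational ends. If $r$ is a common multiple of all denominators, the drawing runs along the edges of $\Gamma_r(P,<)$ laid over $Q$, and each leaf is at a grid vertex of its color. The statement for all larger $r$ follows by monotonicity.
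\end{proof}

\begin{corollary}\label{cor_pack}
If $Z'$ fits an arrangement $\alpha$, then for every $k$ we have $kZ'\leq W_r(\alpha)$ for all sufficiently large $r$.
\end{corollary}
\begin{proof}
Give each component of $kZ'$ the assignment of the corresponding component of $Z'$. Those assigned to a free component receive separate copies of it. For each group, apply Lemma~\ref{lem_draw} to the components assigned to it, noting that two copies of the same ribbon do not cross.
\end{proof}

\subsection{From tangles to segregated grids}

The next proof starts with a standard greedy argument in the matroid of a tangle \cite{GM10}.

\begin{lemma}\label{lem_tangle}
For every finite set $P$ of colors and every $r\geq1$ there is an integer $\theta=\theta(P,r)\geq1$ with the following property. Let $\Tcal$ be a tangle of order $\theta$ in a colorful graph $G$ such that, for every $(A,B)\in\Tcal$, every color of $P$ occurs in $B\setminus A$. Then $\Gamma_r(P,<)\leq G$ for some linear order $<$ on $P$.
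\end{lemma}
\begin{proof}
The set $B\setminus A$ is non-empty for every $(A,B)\in\Tcal$. So if $P=\emptyset$, we may give all vertices a new color and use the case $|P|=1$. Assume that $p=|P|\geq1$. Let $g=p^2r$, and let $\theta>g$ be large enough for Proposition~\ref{prop_msw}.

\begin{claim}
If $Y$ is $\Tcal$-independent, $|Y|<g$, and $c\in P$, then there is a vertex $y\notin Y$ of color $c$ such that $Y\cup\{y\}$ is $\Tcal$-independent.
\end{claim}
\begin{cproof}
Choose $(A,B)\in\Tcal$ of order at most $|Y|$ with $Y\subseteq A$ and with $A$ maximal. This is possible because $(Y,V(G))\in\Tcal$. Let $y\in B\setminus A$ have color $c$. Suppose that some $(A',B')\in\Tcal$ of order at most $|Y|$ has $Y\cup\{y\}\subseteq A'$.

If $(A\cap A',B\cup B')$ had order less than $|Y|$, it would belong to $\Tcal$, since $G[A]\cup G[B\cup B']=G$. This would contradict the independence of $Y$. Hence its order is at least $|Y|$, and so $(A\cup A',B\cap B')$ has order at most $|Y|$. The latter separation belongs to $\Tcal$, since $G[A]\cup G[A']\cup G[B\cap B']=G$. As $y\in A'\setminus A$, this contradicts the maximality of $A$.
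\end{cproof}

Starting from the empty set, we obtain a $\Tcal$-independent set $Y$ of $g$ vertices, of which $pr$ were chosen for each color of $P$. Take the grid model given by Proposition~\ref{prop_msw}. Each branch set of its first column contains exactly one vertex of $Y$. Label each row with the color for which that vertex was chosen.

Scan the rows from the top until some label has been seen $r$ times. Call this color $c_1$ and select those $r$ rows. Continue from the next row with a fresh count, ignoring $c_1$, to find $c_2$, and so on. Each round uses up fewer than $r$ rows of every other remaining label, so all $p$ rounds succeed. Contract every unselected row into a selected one along the columns, keep only the first $pr$ columns, and erase the superfluous colors. The result is $\Gamma_r(P,<)$ with $c_1<\dots<c_p$.
\end{proof}

\subsection{The realization lemma}

We first show that the components can either be separated from one another or be served by a common grid.

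\begin{lemma}\label{lem_split}
Let $H_1,\dots,H_n$ be connected colorful graphs, where $n\geq2$, and let $P$ be the union of their palettes. Let $r\geq1$, $M\geq0$, and $\theta=\theta(P,r)$. If $\cover_{H_a}(G)>3(M+\theta)$ for every $a\in[n]$, then one of the following holds.
\begin{enumerate}
\item $\Gamma_r(P,<)\leq G$ for some linear order $<$ on $P$.
\item There are disjoint sets $U_1,U_2\subseteq V(G)$ and a partition of $[n]$ into non-empty sets $J_1,J_2$ such that $\cover_{H_a}(G[U_i])>M$ for $i\in[2]$ and all $a\in J_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a vertex set $U$ \emph{$a$-rich} if $\cover_{H_a}(G[U])>M$. Let $(A,B)$ be a separation of order less than $\theta$, and call $A\setminus B$ and $B\setminus A$ its \emph{sides}. Since $H_a$ is connected, a model of $H_a$ that avoids $A\cap B$ lies within one side. So for every $a$ some side is $a$-rich, as otherwise $\cover_{H_a}(G)\leq2M+\theta$.

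Suppose that $A\setminus B$ is $a$-rich and $B\setminus A$ is $b$-rich for some $a,b\in[n]$. We may assume that $a\neq b$. Indeed, if $a=b$, then any other index is rich on one of the sides and can replace $a$ or $b$. Send $a$ to the first side, $b$ to the second, and every other index to a side where it is rich. This gives outcome ii).

We may therefore assume that every separation of order less than $\theta$ has one side that is rich for all indices and one that is rich for none. Let $\Tcal$ consist of those $(A,B)$ for which $B\setminus A$ is the rich side. Suppose that three members $(A_i,B_i)$ of $\Tcal$ satisfy $G[A_1]\cup G[A_2]\cup G[A_3]=G$. Every model of $H_1$ then meets some $A_i$, and so it either meets $A_i\cap B_i$ or lies within $A_i\setminus B_i$. This implies $\cover_{H_1}(G)\leq3(M+\theta)$, a contradiction. Hence $\Tcal$ is a tangle of order $\theta$.

A rich side contains a model of every $H_a$, and so it contains every color of $P$. Lemma~\ref{lem_tangle} gives outcome i).
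\end{proof}

\begin{lemma}[Realization lemma]\label{lem_realization}
For every non-empty colorful graph $Z$ and every $r\geq1$ there is an integer $N(Z,r)\geq0$ with the following property. If $\cover_H(G)>N(Z,r)$ for every component $H$ of $Z$, then $W_r(\alpha)\leq G$ for some arrangement $\alpha$ of $Z$.
\end{lemma}
\begin{proof}
Let $P=\pal(Z)$ and $\theta=\theta(P,r)$. We use induction on the number of components of $Z$.

Suppose first that $Z$ is connected. Set $N_1=0$ and $N_{s+1}=3(N_s+\theta)$. We show by induction on $s$ that if $\cover_Z(G)>N_s$, then $G$ has $sZ$ or some $\Gamma_r(P,<)$ as a colorful minor. This is clear for $s=1$. For the step, apply Lemma~\ref{lem_split} with $H_1=H_2=Z$ and $M=N_s$. Outcome i) gives the grid. In outcome ii), $G[U_1]$ contains the grid or $sZ$, and $G[U_2]$ contains one more copy of $Z$. Thus $N(Z,r)=N_r$ works: $Z$ is free if we find $rZ$, and it forms a group if we find the grid.

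Now let $Z$ have components $H_1,\dots,H_n$ with $n\geq2$. Let $M$ be the maximum of $N(Z_0,r)$ over all unions $Z_0$ of a non-empty proper subset of the components, and set $N(Z,r)=3(M+\theta)$. Apply Lemma~\ref{lem_split}. In outcome i), put all components into one group. In outcome ii), apply the induction hypothesis in $G[U_i]$ to the components indexed by $J_i$, for $i\in[2]$, and combine the two arrangements.
\end{proof}

\section{Two families of obstructions}\label{sec_obstructions}

We now construct graphs with many half-integral models of a given colorful graph, and we describe what can be packed in them.

\subsection{Drawings in a surface}

\begin{lemma}[Surface lemma]\label{lem_surface}
Let $H$ be a connected colorful graph with at most one color. There are an integer $b$ and colorful graphs $O_t(H)$, $t\geq1$, with palette $\pal(H)$, such that
\begin{enumerate}
\item $O_t(H)$ has $t$ half-integral models of $H$, and
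\item in every family of pairwise disjoint connected subgraphs of $O_t(H)$, all but at most $b$ members are ribbons.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $H^+$ in an orientable surface $\Sigma$, and let $b$ be the genus of $\Sigma$. Surround the vertices by small disjoint disks and the edges by thin disjoint bands. In each band draw $t$ disjoint parallel arcs, numbered $1,\dots,t$.

In the disk of each $v\in V(H)$, choose points $v_1,\dots,v_t$ and join $v_s$ by straight segments to the ends of the arcs numbered $s$. Choose these points in general position, so that segments with different numbers meet in finitely many points and no point lies on segments with three different numbers. If $H$ has a color $c$, join the center of the disk of $x_c$ to the ends of all arcs that reach this disk, and call the center $x_c$ again.

Declare all points $v_s$, all ends of arcs, and all intersection points to be vertices. We obtain a graph $O$ embedded in $\Sigma$. It is the union of $t$ subdivisions of $H^+$, and every vertex other than $x_c$ lies in at most two of them. Let $O_t(H)$ be obtained from $O$ by giving the color $c$ to the neighbors of $x_c$ and deleting $x_c$. If $H$ has no color, let $O_t(H)=O$. Each of the $t$ subdivisions yields a model of $H$, which proves i).

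Let $\Xcal$ be a family as in ii). The graphs $X^+$, $X\in\Xcal$, are subgraphs of $O$, and any two of them share at most the vertex $x_c$. So the blocks of their union are the blocks of the individual graphs $X^+$. This union has genus at most $b$. By Proposition~\ref{prop_genus}, at most $b$ of the graphs $X^+$ are non-planar.
\end{proof}

\subsection{Disks with flaps}

In the second construction the number of colors is arbitrary, and $F$ need not be connected.

\begin{lemma}[Disk lemma]\label{lem_disk}
Let $F$ be a non-empty colorful graph and let $<$ be a linear order on $\pal(F)$. There are an integer $b$ and colorful graphs $D_t(F,<)$, $t\geq1$, with palette $\pal(F)$, such that
\begin{enumerate}
\item $D_t(F,<)$ has $t$ half-integral models of $F$, and
\item from every family of pairwise disjoint connected subgraphs of $D_t(F,<)$ one can discard at most $b$ members so that each remaining member is a ribbon or has at most one color, and no two remaining members cross.
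\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pal(F)=\{c_1<\dots<c_p\}$. Let $T$ be the set of pairs $(v,a)$ such that the vertex $v$ of $F$ carries $c_a$, and let $m=|T|$. We set
\[
b=m\binom p2+\binom p3 .
\]

\smallskip
\textbf{Step 1: The construction.}
Take a round disk with disjoint boundary arcs $I_0,I_1,\dots,I_p$ in clockwise order, and disjoint subarcs $J_1,\dots,J_t$ of $I_0$. For each $s\in[t]$, draw $m$ pairwise disjoint chords, one from $J_s$ to $I_a$ for each $(v,a)\in T$. This can be done by placing their ends on $J_s$ in the reverse order of their other ends. We choose all $2mt$ ends distinct and no three chords concurrent. Let $G_0$ be the plane graph formed by all chords, with vertices at their ends and at their crossings. For $a\in[p]$, the vertices on $I_a$ receive the color $c_a$.

For each $s\in[t]$, add a disjoint uncolored copy $F_s$ of $F$, called a \emph{flap}. For each $(v,a)\in T$, join the copy of $v$ in $F_s$ to the end on $J_s$ of the corresponding chord. The resulting graph is $D_t(F,<)$. Note that $F_s$ is attached to $G_0$ only through the $m$ vertices on $J_s$, and that every vertex on the boundary of the disk has degree one in $G_0$.

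Add to each vertex of $F_s$ the chords joined to it. This gives a model of $F$. A vertex of $G_0$ lies on at most two chords, so i) holds.

\smallskip
\textbf{Step 2: Subgraphs with two colors that reach the flaps.}
Let $\Xcal$ be a family as in ii). The following claim is the reason why the flaps do no harm.

\begin{claim}\label{claim_flap}
For $1\leq a<a'\leq p$, at most $m$ members of $\Xcal$ meet all of $I_0$, $I_a$, and $I_{a'}$.
\end{claim}
\begin{cproof}
Let $\Xcal'$ be the set of these members, and assume that it is non-empty. In each $X\in\Xcal'$ choose a shortest path $P_X$ from $I_a$ to $I_0$ and a shortest path $Q_X$ from $I_{a'}$ to $I_0$. Each of these paths meets $I_0$ only in its last vertex, so it lies in $G_0$. Let $u_X$ and $w_X$ be the ends of $P_X$ and $Q_X$ on $I_0$.

Order $I_0$ clockwise. For distinct $X,Y\in\Xcal'$, the vertex $w_Y$ precedes $u_X$. Otherwise the disjoint paths $P_X$ and $Q_Y$ would have alternating ends on the boundary of the disk.

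Choose $X\in\Xcal'$ with $u_X$ first, and let $J_s$ contain $u_X$. For every other $Y\in\Xcal'$, the vertices $w_Y,u_X,u_Y$ appear in this order. So $w_Y$ and $u_Y$ lie on different sides of the curve $P_X$. Every flap other than $F_s$ has all its attachments on one side of $P_X$. Since $Y$ is connected and disjoint from $P_X$, it must pass through $F_s$, and so it contains a vertex on $J_s$. Thus every member of $\Xcal'$ contains one of the $m$ vertices on $J_s$.
\end{cproof}

Discard all members that have at least two colors and meet $I_0$. By Claim~\ref{claim_flap}, there are at most $m\binom p2$ of them. Every remaining member with at least two colors is a subgraph of $G_0$.

\smallskip
\textbf{Step 3: Subgraphs of the plane part.}
Two disjoint connected subgraphs of $G_0$ cannot both contain the same three colors. To see this, add outside the disk one vertex for each of the three arcs, adjacent to all vertices on that arc, and a fourth vertex adjacent to these three. The resulting graph is planar, but it would have a $K_{3,3}$-minor. Hence, by discarding at most $\binom p3$ further members, we remove all members with three or more colors.

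Let $X$ be a remaining member with exactly two colors. Its colored vertices lie on two disjoint boundary arcs, so the two extra vertices of $X^+$ and the edge between them can be drawn outside the disk. Thus $X$ is a ribbon. Finally, two remaining members that cross would contain disjoint paths of $G_0$ with alternating ends on the boundary, which is impossible. This proves ii).
\end{proof}

\section{Proving the characterization}\label{sec_proof}

We first record what each of the two constructions says about a set with the Erd\H{o}s--P\'osa property.

\begin{lemma}\label{lem_step_surface}
Let $\Zcal$ have the Erd\H{o}s--P\'osa property, let $Z\in\Zcal$, and let $\Scal$ be a set of components of $Z$, each with at most one color. Then there is $Z'\in\Zcal$ such that every component of $Z'$ is a colorful minor of a component of $Z$ outside $\Scal$, or a ribbon whose palette is contained in the palette of a member of $\Scal$.
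\end{lemma}
\begin{proof}
Let $G_t$ be the disjoint union of the graphs $O_t(H)$, $H\in\Scal$, and $t$ copies of each component of $Z$ outside $\Scal$. Let $b$ be the sum of the constants that Lemma~\ref{lem_surface} gives for the members of $\Scal$. The graph $G_t$ has $t$ half-integral models of $Z$. By Observation~\ref{obs_half}, some $G_t$ has $b+1$ pairwise disjoint models of members of $\Zcal$.

The parts of these models are pairwise disjoint and connected. Each lies in some $O_t(H)$ or in a copy of a component outside $\Scal$. Among the parts of the first kind, at most $b$ are not ribbons. So one of the models, say a model of $Z'$, has no such part. By Observation~\ref{obs_ribbon}, $Z'$ is as required.
\end{proof}

We say that a colorful graph \emph{almost fits} an arrangement if it satisfies the definition of fitting, except that components with at most one color need not be ribbons when they are assigned to a group.

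\begin{lemma}\label{lem_step_disk}
Let $\Zcal$ have the Erd\H{o}s--P\'osa property, and let $\alpha$ be an arrangement of some $Z\in\Zcal$. Then some member of $\Zcal$ almost fits $\alpha$.
\end{lemma}
\begin{proof}
For each group $S$, let $F_S$ be the union of its members. Let $G_t$ be the disjoint union of the graphs $D_t(F_S,<_S)$ and $t$ copies of each free component. Let $b$ be the sum of the constants that Lemma~\ref{lem_disk} gives for the groups. As before, some $G_t$ has $b+1$ pairwise disjoint models of members of $\Zcal$. Apply Lemma~\ref{lem_disk} to the parts lying in each $D_t(F_S,<_S)$. At most $b$ parts are discarded in total, so one of the models, say a model of $Z''$, keeps all its parts.

Assign each component of $Z''$ to the group or free component in whose portion of $G_t$ its part lies. The palette of a component is contained in the palette of its part. Hence a component assigned to a group has at most two colors. If it has two, then its part is a ribbon with the same palette, and the component is a ribbon by Observation~\ref{obs_ribbon}. Since the parts within one group do not cross, neither do the components.
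\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
\textbf{Necessity.}
Let $\Zcal$ have the Erd\H{o}s--P\'osa property, and let $\alpha$ be an arrangement of $Z\in\Zcal$. By Lemma~\ref{lem_step_disk}, some $Z''\in\Zcal$ almost fits $\alpha$. Fix a corresponding assignment. Let $\Scal$ be the set of components of $Z''$ that are assigned to groups and have at most one color. Apply Lemma~\ref{lem_step_surface} to $Z''$ and $\Scal$, and let $Z'\in\Zcal$ be the result. We assign each component $K$ of $Z'$ as follows.

If $K$ is a ribbon with $\pal(K)\subseteq\pal(H)$ for some $H\in\Scal$, assign it to the group of $H$. It has at most one color, so it crosses nothing.

Otherwise $K\leq H$ for some component $H\notin\Scal$ of $Z''$, and we assign $K$ to the same place as $H$. If this place is a free component, then $K$ is a colorful minor of it. If it is a group, then $H$ is a ribbon with two colors. By Observation~\ref{obs_ribbon}, $K$ is then a ribbon with $\pal(K)\subseteq\pal(H)$.

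Every two-colored component of $Z'$ assigned to a group has the same palette as a component of $Z''$ assigned to that group. So no two of them cross, and $Z'$ fits $\alpha$.

\smallskip
\textbf{Sufficiency.}
Suppose that every arrangement of every member of $\Zcal$ is fitted by some member, and let $k\geq1$. There are only finitely many such arrangements. By Corollary~\ref{cor_pack}, there is an $r$ such that $\pack_\Zcal(W_r(\alpha))\geq k$ for all of them. Let $N$ be the maximum of $N(Z,r)$ over $Z\in\Zcal$.

Let $G$ satisfy $\cover_\Zcal(G)>|\Zcal|\cdot N$. Then $\cover_Z(G)>N$ for some $Z\in\Zcal$. Every model of $Z$ contains a model of each of its components, so $\cover_H(G)>N$ for every component $H$ of $Z$. By Lemma~\ref{lem_realization}, $W_r(\alpha)\leq G$ for some arrangement $\alpha$ of $Z$, and hence $\pack_\Zcal(G)\geq k$. We may therefore take $f(k-1)=|\Zcal|\cdot N$.
\end{proof}

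\begin{proof}[Proof of Corollary~\ref{cor_three}]
With at most three colors, no two graphs cross. The condition of the corollary therefore says that some member fits each arrangement whose groups are singletons. If a graph fits such an arrangement, it also fits every arrangement obtained by merging its groups, with any orders. Now apply Theorem~\ref{thm_main}.
\end{proof}

For a single graph, Theorem~\ref{thm_main} gives the following form of the result of \cite{PTW1,PTW2}.

\begin{corollary}\label{cor_single}
A non-empty colorful graph $Z$ has the Erd\H{o}s--P\'osa property if and only if all its components are ribbons and no two of them have disjoint palettes of size two.
\end{corollary}
\begin{proof}
Such a graph fits each of its arrangements: assign every free component to itself and every other component to its own group. Conversely, if $Z$ fits all arrangements with a single group containing every component, then its components are ribbons that cross in no order. Any two disjoint pairs of colors cross in some order.
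\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_four}]
Neither member has the property, by Corollary~\ref{cor_single}. Consider an arrangement of one of them. If its two components are not in a common group, then that member fits. If they are, we are given a linear order on $\{1,2,3,4\}$. Exactly one of the three partitions of this set into two pairs is crossing, so at least one of the two members fits. By Theorem~\ref{thm_main}, the set has the property.

Now let $\Zcal$ be non-empty, use at most three colors, and have the property. Apply Corollary~\ref{cor_three} with $\Scal$ the set of all components of some member. We obtain a member whose components are all ribbons. With at most three colors there are no disjoint pairs, so this member has the property by Corollary~\ref{cor_single}.
\end{proof}

\section{Remarks and extensions}

The proof of Theorem~\ref{thm_main} supplies explicit counterexamples. If no member of $\Zcal$ fits an arrangement $\alpha$, then the property fails on one of two sequences of graphs. One is the sequence $G_t$ built from $\alpha$ in Lemma~\ref{lem_step_disk}. The other is the sequence built in Lemma~\ref{lem_step_surface} from a member that almost fits $\alpha$. In both cases the $t$-th graph has $t$ half-integral models of a member of $\Zcal$.

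The finiteness of $\Zcal$ is no real restriction when the number of colors is finite. By the labeled graph minor theorem of Robertson and Seymour \cite{GM23}, such colorful graphs are well-quasi-ordered by $\leq$. Every set therefore has only finitely many minimal members up to isomorphism, and passing to them changes neither $\pack_\Zcal$ nor $\cover_\Zcal$. Applied to the minimal excluded graphs, Theorem~\ref{thm_main} thus determines which classes closed under colorful minors admit an Erd\H{o}s--P\'osa duality for vertex deletion into the class.

\end{document}
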